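# Online Correlation Clustering with Optimal Recourse

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online correlation clustering, items arrive one by one, each declared similar or dissimilar to every earlier item, and an algorithm keeps a clustering with few disagreements. If clusters can never be split, the best competitive ratio is $\Theta(n)$. We determine, up to constant factors, how many items must be moved to achieve any smaller ratio.

For ratio $1+\epsilon$, the optimal amortized number of moves per arrival is $\Theta(\frac1\epsilon\log\frac1\epsilon)$, independent of $n$. For ratio $c\ge2$ it is $\Theta(1/c)$. In both regimes, the optimal bound on the number of moves of a single item is $\Theta(\log_c n)$, where $c$ is the ratio. Our algorithms are deterministic and attain both bounds at once. The lower bounds hold for randomized algorithms that merge clusters for free.

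With the recourse needed for ratio $1+\epsilon$, any offline $\alpha$-approximation can be made $\alpha(1+\epsilon)$-competitive, with polynomial overhead.

## 1. Introduction

We ask how many past decisions an online algorithm for correlation clustering has to revoke. An instance of correlation clustering [5] is a complete graph with positive and negative edges. A partition of the vertices disagrees with the negative edges inside its clusters and with the positive edges between them. The problem MinDisAgree asks for a partition with the fewest disagreements. It is APX-hard [8], and the best ratio in the literature is $1.3865+\epsilon$ [14].

Mathieu, Sankur and Schudy [17] introduced the online version, where vertices arrive one at a time and clusters may be merged but never split. They proved that the optimal competitive ratio for MinDisAgree is $\Theta(n)$. Later work obtained constant ratios by assuming a random order [1], a sample of the input [16], or metric weights [13].

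On arbitrary inputs in arbitrary order, the remedy is *recourse*: the algorithm may move vertices that it has already placed. Cohen-Addad, Lattanzi, Maggiori and Parotsidis [9] achieved a constant ratio while moving each vertex $O(\log n)$ times, and showed that this many moves of one vertex can be necessary. Their result was extended to fair clustering in [4]. For the related consensus clustering problem, ratio $1.21+\epsilon$ with $O(\epsilon^{-3}\log n)$ moves per vertex is known [3]. Another line of work optimizes update time, under vertex updates [6, 10, 12] or edge updates [7]. These results do not say whether the offline ratio for MinDisAgree can be reached with little recourse, or whether the total number of moves must be superlinear.

In this paper we determine the whole trade-off between ratio and recourse. The exact ranges of the parameters are given in Corollary 3.4.

| Competitive ratio | Total number of moves | Moves of a single vertex |
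|---|---|---|
| $1+\epsilon$, for $\epsilon\le 1/2$ | $\Theta\big(\frac n\epsilon\log\frac1\epsilon\big)$ | $\Theta\big(\frac{\log n}{\epsilon}\big)$ |
| $c\ge 3/2$ | $\Theta(n/c)$ | $\Theta\big(\frac{\log n}{\log c}\big)$ |

Thus a constant number of moves per arrival makes the online problem as easy as the offline one (Theorem 2.3). In polynomial time we obtain ratio $1.3865+\epsilon$ (Corollary 2.4). The factor $\log(1/\epsilon)$ is necessary (Theorem 2.8). This contrasts with online spanning trees, where the same factor appeared in [18] and was removed in [15]. At the other end, $R$ moves in total buy ratio $\Theta(n/R)$ for $1\le R\le n$ (Theorems 3.1 and 3.2), which extends the $\Theta(n)$ bound of [17]. We do not address the other question of [17], the optimal ratio for maximizing agreements without moves.

We use several earlier ideas. Comparing neighborhoods to detect near-cliques comes from [5, 11]. Matching clusters by majority overlap appears in [17]. Making only those changes that gain enough, and ignoring the cheapest part of the instance, are used for spanning trees in [15, 18]. Exponentially growing prices are standard in online routing [2]. Theorems 3.2 and 3.3 build on the lower bounds of [17] and [9], respectively.

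More formally, we identify the vertices with their arrival times $1,\dots,n$, and $n$ is unknown to the algorithm. Let $G_t$ be the instance on the first $t$ vertices. The number of disagreements of a clustering $\mathcal C$ is $\mathrm{cost}(\mathcal C)$. The minimum cost on $G_t$ is $\mathrm{OPT}_t$, which is non-decreasing in $t$.

The algorithm gives each vertex a label, and vertices with equal labels form a cluster. In step $t$ it labels vertex $t$ and may change the labels of earlier vertices. Each such change is a *move*. The algorithm is *$c$-competitive* if its clustering $\mathcal C_t$ satisfies $\mathrm{cost}(\mathcal C_t)\le c\cdot\mathrm{OPT}_t$ after every step. For randomized algorithms this is required in expectation, on every fixed input.

Our upper bounds charge for every change of label, including those that merge clusters. Our lower bounds use only one fact: if two vertices are together at some time and apart later, then one of them moved in between. They therefore also hold when merging is free. All hidden constants are absolute.

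## 2. Approaching the Offline Ratio

### 2.1. Competitiveness of Insert

Let $N(u)$ be the set of positive neighbors of $u$ that arrived before $u$, and let $b(u)=|N(u)|$. Our algorithms place a new vertex $u$ with the procedure below, which first repairs the clustering around $N(u)$. The procedure is given a *price* $p(v)\ge0$ for each earlier vertex.

We write $N=N(u)$ and $b=b(u)$. The set $\Gamma(v)$ consists of $v$ and its positive neighbors in $G_{u-1}$. So if $v$ lies in cluster $Z$, then $v$ is incident to $|\Gamma(v)\triangle Z|$ disagreements.

> **Algorithm 1: Insert($u$)**
>
> Let $S=\{v\in N: |\Gamma(v)\triangle N|\le b/100 \text{ and } p(v)\le b/100\}$.
>
> 1. If $b=0$ or $|S|<0.99\,b$, make $u$ a singleton.
> 2. Otherwise, if some cluster $X$ has $|X\triangle N|\le b/10$, move the vertices of $S\setminus X$ into $X$. Then make a singleton of each $v\in X\setminus N$ with $|\Gamma(v)\cap N|\le b/4$. Put $u$ in $X$.
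> 3. Otherwise, move all of $S$ to a new cluster $X$, and put $u$ in $X$.

Moves are made one at a time. Moves into $X$ are *joins*, and the others are *evictions*. The *size* of a move is the size of the cluster left plus the size of the cluster entered, both counted with the moving vertex.

**Lemma 2.1.** *Let $g$ be the amount by which the moves of Insert($u$) decrease the cost on $G_{u-1}$. Then $g$ is at least the total price of the joining vertices, and $100g$ is at least the total size of the moves.*

*Proof.* For a joining vertex $v$, let $Z_v$ be its cluster and let $D_v=|N\triangle Z_v|$. In line 2 these are taken just before $v$ moves, and in line 3 before any vertex moves. We claim that $D_v\ge b/10$ and that the joins together gain at least $\sum_v D_v/4$.

In line 2, the quantity $|X\triangle N|$ never increases. Since $Z_v$ is disjoint from $X$, we have $D_v\ge|N\cap X|\ge0.9b$. Vertex $v$ has at least $D_v-0.01b$ disagreements before its move and at most $0.11b$ after it. The gain is at least $D_v-0.12b\ge D_v/4$.

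In line 3, we have $D_v>b/10$, and only edges incident to $S$ are affected. Before the moves, at least $\frac12\sum_{v\in S}(D_v-0.01b)$ of these edges are disagreements. Afterwards at most $0.02b|S|$ are. The gain is at least $\sum_v(D_v/2-0.025b)\ge\sum_vD_v/4$. This proves the claim.

A join has price at most $b/100\le D_v/4$, and size at most $(D_v+b)+1.1b\le22D_v$.

An evicted vertex has at most $b/4+b/10$ positive edges into $X$, and at least $0.9b-b/4$ negative ones. So an eviction gains at least $0.3b$. Its size is at most $1.1b+1\le 2.1b$. ∎

Let $\mathrm{inc}(u)$ be the number of disagreements incident to $u$ just after Insert($u$). The next lemma holds no matter how the clustering is changed between insertions. Set $\kappa=10^5$.

**Lemma 2.2.** *Let $I\subseteq[1,t]$, and let $\lambda\geq0$ and $q(v)\ge0$ be numbers. Suppose that every $u\in I$ has $b(u)\ge200\lambda$ and is inserted with prices $p(v)\le\lambda+q(v)$. Then*
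$$\sum_{u\in I}\mathrm{inc}(u)\le\kappa\Big(\mathrm{OPT}_t+\sum_vq(v)\Big).$$

*Proof.* Let $T=\{v<u: v\notin N,\ |\Gamma(v)\cap N|>b/4\}$. In line 1 we have $\mathrm{inc}(u)=b\le100|N\setminus S|$. In lines 2 and 3 we have $\mathrm{inc}(u)=|X\triangle N|\le b$, with $S\subseteq X\subseteq N\cup T$. So in all cases
$$\mathrm{inc}(u)\le\min\{b,\ 100|N\setminus S|+|T|\}.$$

Fix an optimal clustering of $G_t$, and let $e(v)$ be the number of its disagreements incident to $v$. Then $\sum_ve(v)=2\,\mathrm{OPT}_t$. If $e(u)\ge b/200$, then $\mathrm{inc}(u)\le200e(u)$.

Now suppose that $e(u)<b/200$. Let $K$ be the optimal cluster of $u$, let $K_u$ be the set of members of $K$ that precede $u$, and let $k(u)=|K_u|$. Since $|N\triangle K_u|\le e(u)$, we have $1\le k(u)\le2b$. Distinct vertices of $K$ have distinct values $k(u)$.

The vertices of $N\triangle K_u$ contribute at most $100e(u)$ to $100|N\setminus S|+|T|$. Every other contributing vertex $v$ is of one of two kinds.

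First, $v\in(N\setminus S)\cap K_u$. If $|\Gamma(v)\triangle N|>b/100$, then $e(v)\ge|\Gamma(v)\triangle K_u|>b/200$. If $p(v)>b/100$, then $q(v)>b/200$. Either way $k(u)<400(e(v)+q(v))$. For a fixed $v$, at most $400(e(v)+q(v))$ vertices $u$ of its optimal cluster satisfy this inequality.

Second, $v\in T\setminus K$. Then $v$ has more than $b/4-b/200\ge k(u)/10$ positive edges into $K$, and all of them are disagreements of the optimum. If $v$ has $d$ positive edges into $K$, this happens for at most $10d$ vertices $u\in K$. Summing over $K$, it happens for at most $10e(v)$ vertices $u$.

The total is at most $\sum_v\big(210\,e(v)+40000(e(v)+q(v))\big)$, which proves the lemma. ∎

In particular, with all prices equal to zero, Insert alone is $\kappa$-competitive.

### 2.2. Following an offline algorithm

**Theorem 2.3.** *Let $0<\epsilon\le1$, and suppose that in each step $t$ an arbitrary clustering $\mathcal Y_t$ of $G_t$ is supplied. The deterministic algorithm Priced maintains a clustering with*
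$$\mathrm{cost}(\mathcal C_t)\le\mathrm{cost}(\mathcal Y_t)+\epsilon\max_{s\le t}\mathrm{cost}(\mathcal Y_s).$$
*It makes $O(\frac n\epsilon\log\frac2\epsilon)$ moves in total, moves each vertex $O(\frac{\log n}\epsilon)$ times, and runs in polynomial time.*

We can take $\mathcal Y_t$ to be optimal, or to be the output of any approximation algorithm. García-Soriano and Schohn [14] give a deterministic $(1.3865+\epsilon)$-approximation that runs in time $2^{\mathrm{poly}(1/\epsilon)}n^{O(1)}$. Rescaling $\epsilon$, we obtain the following.

**Corollary 2.4.** *With the recourse bounds of Theorem 2.3, there is a deterministic $(1+\epsilon)$-competitive algorithm. With the same bounds, there is a deterministic $(1.3865+\epsilon)$-competitive algorithm that runs in polynomial time for fixed $\epsilon$.*

#### 2.2.1. Designing the algorithm

The algorithm changes its clustering only when the gain covers the prices of the joining vertices. The price of $v$ is $\lambda+q(v)$. The common part $\lambda$ limits the total number of moves. The individual part $q(v)$ grows whenever $v$ joins a cluster, and it limits the number of moves of $v$.

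The difficulty is to choose $\lambda$, since a single instance can contain clusters of very different sizes. We read it off the distribution of the numbers $b(u)$. Let $\delta=\epsilon/(100\kappa)$.

**The profile.** At time $t$, sort the vertices with $b(u)\ge1$ by non-decreasing $b(u)$. Assign them consecutive intervals of $(0,\infty)$, open on the left and starting at $0$, where the interval of $u$ has length $b(u)$. Let $f_t$ equal $1/b(u)$ on the interval of $u$, and $0$ beyond the last interval. Then $f_t$ is non-increasing and $\int f_t\le t$.

For $A\ge1$, define
$$\nu_t(A)=1+\int_{\delta A}^{2A}f_t(x)\,dx .$$
Given $t$ and $A$, call $u$ *light* if $b(u)=0$ or its interval is contained in $(0,\delta A]$, and *heavy* otherwise. At most $\delta A$ positive edges have a light later endpoint.

**The switch.** Obtain $\mathcal Y'_t$ from $\mathcal Y_t$ by splitting two kinds of clusters into singletons:

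- those in which fewer than half of the edges are positive;
- those in which at least half of the positive edges have a light later endpoint.

To *switch* from the current clustering $\mathcal C$ to $\mathcal Y'_t$, we assign labels as follows. A cluster $K\in\mathcal Y'_t$ with $|K|\ge2$ is *matched* to $X\in\mathcal C$ if $|K\cap X|>\frac12\max\{|K|,|X|\}$. Each cluster has at most one match, and a matched $X$ has at least two vertices.

A matched $K$ takes the label of $X$, and the vertices of $K\setminus X$ *join* it. An unmatched $K$ with $|K|\geq2$ takes a new label, and all its vertices join it. A singleton of $\mathcal Y'_t$ keeps its label if it is alone in $\mathcal C$. Otherwise it is *evicted* to a new label. The price of the switch is the total price of the joining vertices.

> **Algorithm 2: Priced**
>
> Start with $A=M=1$. Throughout, $\lambda=\delta A/M$ and $p(v)=\lambda+q(v)$. Whenever a vertex $v$ joins a cluster, it *pays* $p(v)$, and $q(v)$ increases by $\delta p(v)$.
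>
> Upon arrival of vertex $t$, set $q(t)=0$ and do the following.
>
> 1. While $A<\mathrm{cost}(\mathcal Y_t)$, set $A\leftarrow2A$ and $M\leftarrow\lceil M/2\rceil$.
> 2. While $M<\nu_t(A)$, set $M\leftarrow2M$.
> 3. If $A$ or $M$ has changed in this step, halve every $q(v)$.
> 4. Run Insert($t$).
> 5. Switch to $\mathcal Y'_t$ if this decreases the cost by at least the price of the switch.

A *stage* is a maximal sequence of steps in which lines 4 and 5 run with the same pair $(A,M)$. Both $A$ and $M$ are always powers of two.

#### 2.2.2. Analysis: Proof of Theorem 2.3

**Lemma 2.5 (Main lemma).** *Consider a stage with parameters $(A,M)$.*

*(a) The total price paid during the stage is at most $2\kappa A$.*

*(b) Throughout the stage, $\sum_vq(v)\le4\kappa\delta A$.*

*(c) After each step $t$ of the stage, $\mathrm{cost}(\mathcal C_t)\le\mathrm{cost}(\mathcal Y_t)+5\kappa\delta A$.*

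We prove Lemma 2.5 in Section 2.2.3, and first derive the theorem from it.

*Proof of Theorem 2.3.* The running time is clearly polynomial. We may assume $n\ge2$.

**Cost.** Let $Y=\max_{s\le t}\mathrm{cost}(\mathcal Y_s)$. By (c), $\mathrm{cost}(\mathcal C_t)\le\mathrm{cost}(\mathcal Y_t)+\epsilon A/20$. If $Y=0$, then $A=1$ and the cost, being an integer, is $0$. Otherwise $A\le2Y$, and the claimed bound follows.

**Evictions.** A vertex $v$ is evicted only if it is not alone, and it is alone afterwards. It can stop being alone without a join of its own only in line 2 of Insert($u$), with $X=\{v\}$. This forces $b(u)=1$ and $\Gamma(v)=\{v\}$. So $u$ is the first positive neighbor of $v$, and this happens at most once. Hence $v$ has at most two more evictions than joins, and it suffices to count joins.

**Total number of joins.** Each join pays at least $\lambda$. By (a), a stage has at most $2\kappa A/\lambda=2\kappa M/\delta$ joins. We therefore bound the sum of $M$ over all stages.

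For $k\ge1$, we have $f_t(x)\ge1/k$ if and only if $\sum_{u\le t,\ b(u)\le k}b(u)\ge x$. Hence $f_t(x)$ is non-decreasing in $t$, and $\nu_t(A)\le\nu_n(A)$.

Let $2^h\le n^2$ be the final value of $A$. Let $M_i$ be the largest value of $M$ from the moment $A$ becomes $2^i$ and $M$ is halved until $A$ changes again. With $M_{-1}=0$, lines 1 and 2 give
$$M_i\le\max\{M_{i-1}/2,\ 2\nu_n(2^i)\}.$$
Summing over $i$, we get $\sum_iM_i\le4\sum_i\nu_n(2^i)$.

The stages with $A=2^i$ use distinct powers of two as $M$, and these add up to at most $2M_i$. Each $x>0$ lies in $[\delta2^i,2^{i+1}]$ for at most $\log_2(4/\delta)$ values of $i$. Therefore
$$\sum_{\text{stages}}M\le8\sum_{i=0}^h\nu_n(2^i)\le8\Big(h+1+n\log_2\frac4\delta\Big).$$
This gives $O(\frac n\epsilon\log\frac2\epsilon)$ joins in total.

**Joins of one vertex.** We always have $M\le2n+2$. Since $A$ doubles $h$ times, $M$ doubles at most $h+\log_2(2n+2)$ times. So there are $O(\log n)$ stages.

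After the first join of $v$ we have $q(v)\ge\delta\lambda\ge\delta^2/(2n+2)$. Each further join multiplies $q(v)$ by at least $1+\delta$, and each new stage halves it. By (b), $q(v)\le n^2$ at all times. Hence $v$ joins $O(\frac1\delta\log\frac n\delta)$ times, which is $O(\frac{\log n}\epsilon)$ when $\epsilon\ge1/n$. When $\epsilon<1/n$, the bound is trivial, since $v$ changes label in at most $n$ steps. ∎

#### 2.2.3. The core of the analysis: proof of Lemma 2.5

The next two lemmas concern a step $t$ after line 2. At that point $\mathrm{cost}(\mathcal Y_t)\le A$ and $\nu_t(A)\le M$.

**Lemma 2.6.**

*(i) The sum of $b(u)$ over the vertices $u\le t$ with $b(u)<200\lambda$ is at most $2A$.*

*(ii) Let $y_u\in[0,1]$ be numbers indexed by the heavy vertices. If $\sum_uy_ub(u)\le zA$ for some $z\ge1$, then $\sum_uy_u\le zM$.*

*Proof.* If (i) fails, then $f_t\ge1/(200\lambda)$ on $(0,2A]$. This gives $\nu_t(A)>A/(200\lambda)=M/(200\delta)\ge M$, a contradiction.

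For (ii), all heavy vertices but at most one have their intervals inside $(\delta A,\infty)$. For each of those vertices, $y_u$ is the integral of $f_t$ over a part of its interval of length $y_ub(u)$. These parts are disjoint and have total length at most $zA$. Since $f_t$ is non-increasing,
$$\sum_uy_u\le1+\int_{\delta A}^{\delta A+zA}f_t\le1+z\int_{\delta A}^{\delta A+A}f_t\le z\,\nu_t(A)\le zM.\qquad∎$$

**Lemma 2.7.** *We have $\mathrm{cost}(\mathcal Y'_t)\le\mathrm{cost}(\mathcal Y_t)+2\delta A$. If switching from $\mathcal C$ to $\mathcal Y'_t$ requires $J$ joins, then $\lambda J\le48\delta A+4\delta\,\mathrm{cost}(\mathcal C)$.*

*Proof.* Splitting a cluster of the first kind decreases the cost. The clusters of the second kind contain at most $2\delta A$ positive edges in total. This proves the first claim.

Let $K$ be a cluster of $\mathcal Y'_t$ with $|K|\ge2$. It contains at least $|K|(|K|-1)/4\ge|K|^2/8$ positive edges, and more than half of them have a heavy later endpoint. So the number $h_K$ of heavy vertices in $K$ exceeds $|K|/16$.

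Let $m_K$ be the number of vertices that join $K$. If $v$ is one of them, its cluster $X$ in $\mathcal C$ is not matched to $K$, so $|K\triangle X|\ge|K|/2$. The set $K\triangle X$ consists of the vertices $w$ for which the two clusterings classify the edge $vw$ differently. Each such edge is a disagreement of one of the two clusterings. Hence
$$\sum_Km_K|K|\le4\big(\mathrm{cost}(\mathcal C)+\mathrm{cost}(\mathcal Y'_t)\big).$$

For each heavy $u\in K$, put $y_u=m_K/(16h_K)\le1$. For all other heavy vertices put $y_u=0$. Then $\sum_uy_u=J/16$. For $u\in K$, the number $b(u)$ is at most $|K|$ plus the number of disagreements of $\mathcal Y'_t$ incident to $u$. Therefore
$$\sum_uy_ub(u)\le\frac1{16}\sum_Km_K|K|+2\,\mathrm{cost}(\mathcal Y'_t)\le\frac14\mathrm{cost}(\mathcal C)+\frac94\mathrm{cost}(\mathcal Y'_t)\le\frac14\mathrm{cost}(\mathcal C)+3A .$$
By Lemma 2.6(ii), $J\le16\big(3+\mathrm{cost}(\mathcal C)/(4A)\big)M$. Multiplying by $\lambda=\delta A/M$ proves the second claim. ∎

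*Proof of Lemma 2.5.* We use induction on the stages. Recall that $\kappa\delta\le1/100$ and that $A$ never decreases. By (c) for the previous stage, the cost at the start of the stage is at most $2A$. By (b) for the previous stage and the halving in line 3, the stage starts with $\sum_vq(v)\le2\kappa\delta A$. Both facts are trivial for the first stage.

Fix a step $t$ of the stage, and let $\Pi$ be the price paid in the stage up to the end of step $t$. At that moment $\sum_vq(v)\le2\kappa\delta A+\delta\Pi$. The values $q(v)$ only increase during the stage.

By Lemma 2.1 and the test in line 5, all changes to the clustering decrease the cost by at least the price paid for them. So $\Pi$ is at most the cost at the start of the stage plus the sum of $\mathrm{inc}(u)$ over the steps of the stage so far.

The vertices with $b(u)<200\lambda$ contribute at most $2A$ to this sum, by Lemma 2.6(i) and $\mathrm{inc}(u)\le b(u)$. To the other vertices we apply Lemma 2.2, with the values $q(v)$ at the end of step $t$. Since $\mathrm{OPT}_t\le\mathrm{cost}(\mathcal Y_t)\le A$, we get
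$$\Pi\le2A+2A+\kappa(A+2\kappa\delta A+\delta\Pi)\le4A+1.02\,\kappa A+\Pi/100 .$$
Thus $\Pi\le2\kappa A$, which proves (a) and (b).

If the algorithm switches in step $t$, then (c) follows from Lemma 2.7. Otherwise the gain of the switch is less than its price. Lemma 2.7 and (b) then give
$$\mathrm{cost}(\mathcal C_t)<\mathrm{cost}(\mathcal Y_t)+50\delta A+4\delta\,\mathrm{cost}(\mathcal C_t)+4\kappa\delta A .$$
This implies $\mathrm{cost}(\mathcal C_t)\le2A$. Substituting that bound on the right-hand side gives (c). ∎

### 2.3. Bounding the optimal recourse

**Theorem 2.8.** *Let $0<\epsilon\le2^{-15}$, and let $n$ be large enough in terms of $\epsilon$. There is an input with $n$ vertices on which every randomized $(1+\epsilon)$-competitive algorithm makes $\Omega(\frac n\epsilon\log\frac1\epsilon)$ moves in expectation.*

The input is a cycle of cliques with two near-optimal clusterings. Four large cliques decide which of the two is better. As these four grow, the decision is reversed $\Omega(\frac1\epsilon\log\frac1\epsilon)$ times. Each reversal must be followed by a long path of small cliques, which holds a constant fraction of all the vertices.

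We first analyze a weighted version. Let $L\ge4$ be even, and consider the cycle $x,z,y_1,\dots,y_L,z',x'$. The nodes $x,x'$ have weight $W$, the nodes $z,z'$ have weight $U$, and each $y_i$ has weight $1$. A pair of nodes is positive if they are consecutive on the cycle, and negative otherwise. The weight of a pair is the product of the weights of its nodes, and the cost of a clustering is the total weight of its disagreements.

The two perfect matchings of the cycle define the clusterings
$$\mathcal P_+=\{xz,\ y_1y_2,\ \dots,\ y_{L-1}y_L,\ z'x'\},\qquad\mathcal P_-=\{x'x,\ zy_1,\ y_2y_3,\ \dots,\ y_Lz'\}.$$

**Lemma 2.9.** *Let $W\ge4$ and $\eta=(W-1)\big(U-\frac{W+1}2\big)$, and suppose that $0<|\eta|\le1/4$. The optimal clustering is $\mathcal P_+$ if $\eta>0$, and $\mathcal P_-$ if $\eta<0$. It costs at most $2W^2+L/2$. Every other clustering costs at least $2|\eta|$ more.*

*Proof.* The assumptions give $2\le U\le W-1$. For a set $X$ of nodes, let $g(X)$ be the weight of the positive pairs in $X$ minus the weight of the negative pairs in $X$. Define
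$$\pi(x)=\pi(x')=W^2/2,\qquad\pi(z)=\pi(z')=U-1/2,\qquad\pi(y_i)=1/2,$$
and let $\sigma(X)=\sum_{v\in X}\pi(v)-g(X)$. Up to an additive constant, the cost of a clustering is the sum of $\sigma$ over its clusters.

The edges $xz$ and $z'x'$ have $\sigma=-\eta$, and all other edges of the cycle have $\sigma=0$. We claim that every other non-empty set $X$ has $\sigma(X)\ge1/2$. Write $X=H\cup P$, where $H\subseteq\{x,x',z,z'\}$ and $P\subseteq\{y_1,\dots,y_L\}$.

First, suppose that $H$ is empty, and let $k=|P|$. Then $P$ contains at most $k-1$ positive pairs, so
$$\sigma(P)\ge\frac k2-2(k-1)+\binom k2=\frac{(k-2)^2}2 .$$
This settles the case $k\ne2$. A negative pair has $\sigma=2$.

Second, suppose that $P$ is empty. If $H$ contains both $x$ and $x'$, then it also contains $z$ or $z'$, and $g(H)\le W^2$. So $\sigma(H)\ge U-1/2$. In all remaining cases $g(H)\le0$, so $\sigma(H)\ge1/2$.

Third, suppose that both parts are non-empty. Then $\sigma(X)=\sigma(H)+\sigma(P)+\sum_{y\in P}\tau(y)$, where $\tau(y)$ is the weight of the negative pairs from $y$ to $H$ minus that of the positive ones. Each $y$ has at most one positive pair to $H$, and it has weight $U$.

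- If $H$ contains $x$ or $x'$, then every $\tau(y)\ge W-U\ge1$. So $\sigma(X)\ge-\frac14+0+1$.
- Otherwise $H\subseteq\{z,z'\}$ and $\sigma(H)\ge1/2$. Here $\sum_y\tau(y)\ge0$ unless $X$ is one of the edges $zy_1$, $y_Lz'$.

This proves the claim.

The sum of $\sigma$ is $-2\eta$ for $\mathcal P_+$ and $0$ for $\mathcal P_-$. Any other clustering has a cluster that is not an edge of the cycle, so its sum is at least $\frac12+\min\{0,-2\eta\}$. Finally, $\mathcal P_-$ costs $2UW+L/2\le2W^2+L/2$. ∎

*Proof of Theorem 2.8.* Let $\gamma=1/\lfloor1/(16\epsilon)\rfloor$, so that $16\epsilon\le\gamma\le32\epsilon$. Let $m=\lfloor(4\gamma)^{-1/4}\rfloor\ge4$ and $L=2m^2$. Define
$$W_j=m(1+5\gamma)^j,\qquad U_j=\frac{W_j+1}2+(-1)^j\gamma W_j\qquad(0\le j\le J),$$
where $J$ is the largest index with $W_J\le m^2$. Then $J=\Omega(\frac1\epsilon\log\frac1\epsilon)$. Both sequences increase, since $U_{j+1}-U_j\ge\gamma W_j(\frac12-5\gamma)$.

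The values $\eta_j=(-1)^j\gamma W_j(W_j-1)$ alternate in sign and satisfy $\frac34\gamma W_j^2\le|\eta_j|\le\gamma m^4\le\frac14$. So Lemma 2.9 applies to the $j$-th weighted cycle. Its optimal cost $O_j$ is at most $3W_j^2$.

Let $s$ be a positive integer for which all $sW_j$ and $sU_j$ are integers. At *checkpoint* $j$, the input consists of a positive clique of $sw$ vertices for each node of weight $w$ in the $j$-th cycle. The edges between two cliques have the sign of the corresponding pair of nodes. Between checkpoints, vertices arrive in the cliques of $x,x',z,z'$.

The last checkpoint has at most $s(L+4m^2)=3sL$ vertices. For large $n$ we can choose $s$ with $n/2\le3sL\le n$. We complete the input with vertices that have only negative edges.

At checkpoint $j$ the optimum is at most $s^2O_j$. Choose a uniformly random representative from each clique, independently of each other and of the algorithm. The algorithm's clustering of the representatives is a clustering of the weighted cycle. Its expected weighted cost is at most $\mathbb E[\mathrm{cost}(\mathcal C)]/s^2\le(1+\epsilon)O_j$. By Lemma 2.9, it fails to be the optimal matching with probability at most
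$$\frac{\epsilon O_j}{2|\eta_j|}\le\frac{2\epsilon}\gamma\le\frac18 .$$

Use the same representatives of $y_1,\dots,y_L$ at checkpoints $j$ and $j+1$. With probability at least $3/4$, we see one matching at checkpoint $j$ and the other at checkpoint $j+1$. In that case at least $L/2-1$ disjoint pairs of these representatives get separated. So the expected number of these representatives that move is at least $\frac34(L/2-1)\ge L/4$.

Each vertex in the cliques of $y_1,\dots,y_L$ is a representative with probability $1/s$, independently of the algorithm. Hence, in expectation, at least $sL/4\ge n/24$ vertices move between the two checkpoints. Summing over $j$ gives $Jn/24$ moves. ∎

## 3. Trading the Ratio for Fewer Moves

### 3.1. Competitiveness of Lazy

**Theorem 3.1.** *For every integer $k\ge2$, the deterministic polynomial-time algorithm $\mathrm{Lazy}_k$ is $O(k)$-competitive. It makes at most $n/k$ moves in total, and moves each vertex at most $2\log_kn+1$ times.*

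The algorithm simulates Insert with all prices equal to zero. We call the simulated clustering and its moves *virtual*. By Lemmas 2.1 and 2.2, after step $t$ the virtual clustering costs at most $\kappa\,\mathrm{OPT}_t$, and the virtual moves have total size at most $100\kappa\,\mathrm{OPT}_t$. A vertex really moves only after many new vertices have arrived in a cluster that it virtually entered or left.

Each virtual label has a *log* of events. An event is a *birth*, when a new vertex receives the label, or an *entry* or an *exit*, when a vertex moves. The *rank* of an event is its position in the log. Let $\mathrm{births}(\ell)$ be the number of births in the log of $\ell$.

We keep logs short by renaming. Suppose that an exit leaves a label with a log longer than twice its number of members. Then all remaining members exit and enter a new label, and the old label is never used again virtually. Renaming does not change the virtual partition.

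Let $\rho(v)$ be the largest rank of an entry or exit of $v$ so far, or $0$ if there is none. A vertex is *stale* if its real and virtual labels differ, in which case $\rho(v)\ge1$. A *private* label is a new label that no other vertex will receive. It has no births.

> **Algorithm 3: $\mathrm{Lazy}_k$**
>
> Upon arrival of $u$, run Insert($u$) virtually, and give $u$ its virtual label. Then, for each stale vertex $v$, with virtual label $\ell$ and real label $\ell'$:
>
> 1. If $\mathrm{births}(\ell)\ge k\rho(v)$, give $v$ the label $\ell$.
> 2. Otherwise, if $\mathrm{births}(\ell')\ge k\rho(v)$, give $v$ a private label.

*Proof of Theorem 3.1.* **Ranks.** Let $R_t$ be the sum of the ranks of all entries and exits up to step $t$. We first show that $R_t=O(\mathrm{OPT}_t)$.

Before each move of Insert, every label in virtual use has a log at most twice as long as its number of members. So the two ranks of the move add up to at most three times its size. The moves of Insert therefore contribute at most $300\kappa\,\mathrm{OPT}_t$.

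Suppose that a label is renamed when its log has length $i$. It then has fewer than $i/2$ members, so its log contains more than $i/4$ exits. All of these come from moves of Insert, and their ranks add up to at least $i^2/32$. The renaming creates fewer than $i/2$ exits of rank at most $3i/2$, and as many entries of rank at most $i/2$. These ranks add up to at most $i^2$. Each label is renamed at most once, so $R_t\le33\cdot300\kappa\,\mathrm{OPT}_t$.

**Cost.** After step $t$, both labels of a stale vertex $v$ have fewer than $k\rho(v)$ births.

Consider an edge that the real and virtual clusterings classify differently. Its endpoints share a label $\ell$ in one of the two clusterings, and one endpoint $v$ does not have label $\ell$ in the other. Then $v$ is stale, $\ell$ is one of its two labels, and $v$ has an entry or exit in the log of $\ell$. The other endpoint $w$ has a birth or an entry in that log.

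The number of such edges for which $w$ has a birth in the log is at most $\sum_v2k\rho(v)\le2kR_t$. The number of the others is at most $\sum_\ell m_\ell^2\le2R_t$, where $m_\ell$ is the number of entries and exits in the log of $\ell$. So the real cost is at most $\kappa\,\mathrm{OPT}_t+(2k+2)R_t=O(k)\,\mathrm{OPT}_t$.

**Total number of moves.** Charge a move in line 1 to the last entry of $v$ into $\ell$. Charge a move in line 2 to the last exit of $v$ from $\ell'$.

No event is charged twice. Indeed, after a move in line 1, the vertex is not stale until it exits $\ell$. After a move in line 2, it can regain the real label $\ell'$ only after entering $\ell'$ again.

A charged event has rank at most $\rho(v)$, which is at most the number of births in its log divided by $k$. Ranks in a log are distinct. Hence there are at most $\sum_\ell\mathrm{births}(\ell)/k=n/k$ moves.

**Moves of one vertex.** When $v$ moves in line 1, we have $k\rho(v)\le\mathrm{births}(\ell)\le n$. Before $v$ moves again, it must exit $\ell$, and that exit has rank greater than $\mathrm{births}(\ell)$. So $\rho(v)$ grows by a factor of at least $k$ between consecutive moves in line 1, and there are at most $\log_kn$ such moves. Any two moves in line 2 are separated by a move in line 1. ∎

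Taking $k>n$ gives ratio $O(n)$ with no moves at all.

### 3.2. Bounding the optimal recourse

**Theorem 3.2.** *Let $n\ge8$ and $1<c\le n/4$. There is an input with $n$ vertices on which every randomized $c$-competitive algorithm makes at least $n/(24c)$ moves in expectation, and moves some vertex at least $1/4$ times in expectation.*

*Proof.* Let $m=\lfloor n/(2+2\lceil c\rceil)\rfloor$, so that $m\ge1$ and $m\ge n/(12c)$. First present a positive clique $P\cup P'$ with $|P|=|P'|=m$. The optimum is $0$, so the algorithm keeps this clique in one cluster with probability $1$.

Next present sets $K$ and $K'$ of $\lceil c\rceil m$ vertices each. The sets $P\cup K$ and $P'\cup K'$ are positive cliques, and all other new edges are negative. The optimum is now at most $m^2$.

Match $P$ with $P'$ arbitrarily. A matched pair that is still together has a disagreement with each of the $2\lceil c\rceil m$ vertices of $K\cup K'$. The expected cost is at most $cm^2$, so in expectation at most $m/2$ pairs are still together. Hence the $2m$ vertices of $P\cup P'$ make at least $m/2$ moves in expectation. Complete the input with vertices that have only negative edges. ∎

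**Theorem 3.3.** *Let $n\ge6^4$ and $1+n^{-1/2}\le c\le n/4$. For every randomized $c$-competitive algorithm, there is an input with $n$ vertices on which some vertex moves $\Omega(\log_cn)$ times in expectation.*

*Proof.* If $\log_cn<144$, this follows from Theorem 3.2. So assume $\log_cn\ge144$.

The input has two positive cliques $K$ and $K'$, joined by negative edges, and a vertex $x$ with positive edges to both. Let $a\in K$ and $a'\in K'$ be the first vertices of the cliques.

Suppose that $|K|>|K'|$. The optimum is $|K'|$. This cost is achieved by putting $x$ with $K$. It cannot be improved, because there are $|K'|$ edge-disjoint triangles with exactly one negative edge, and each forces a disagreement.

Call a clustering *correct* if $x$ is with $a$ and not with $a'$. Every other clustering costs at least $|K|$:

- If $x$ is not with $a$, then $xa$ is a disagreement, and so is $xv$ or $av$ for every other $v\in K$.
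- If $x$ is with $a'$, then $xv$ or $a'v$ is a disagreement for every $v\in K$.

So if $|K|\ge(1+8(c-1))|K'|$, the algorithm is correct with probability at least $7/8$. The symmetric statement holds when $K'$ is the larger clique.

Let $k_0=\lceil1/(c-1)\rceil\le2\sqrt n$ and $k_{j+1}=\lceil(1+8(c-1))k_j\rceil$. Then $k_{j+1}\le(1+9(c-1))k_j\le c^9k_j$. Grow the two cliques alternately, so that at checkpoint $j$ they have sizes $k_j$ and $k_{j+1}$.

Checkpoint $J$ uses at most $3k_{J+1}\le n$ vertices provided that $c^{9(J+1)}\le\sqrt n/6$. Since $\sqrt n/6\ge n^{1/4}$, we can take $J\ge\frac1{36}\log_cn-2\ge\frac1{72}\log_cn$. Complete the input to $n$ vertices as before.

With probability at least $3/4$, the algorithm is correct at both of two consecutive checkpoints. In that case one of $x,a,a'$ moves between them. So one of these three vertices moves at least $J/4$ times in expectation. ∎

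Combining the two sections gives the full trade-off.

**Corollary 3.4.** *For $c>1$, let $\varphi(c)=\frac1{c-1}\log\big(2+\frac1{c-1}\big)$.*

- *There is a deterministic $c$-competitive algorithm that makes $O(\varphi(c)\,n)$ moves in total and moves each vertex $O(1+\log_cn)$ times.*
- *For all $n$ large enough in terms of $c$, every randomized $c$-competitive algorithm makes $\Omega(\varphi(c)\,n)$ moves in expectation on some input with $n$ vertices.*
- *If $n\ge6^4$ and $1+n^{-1/2}\le c\le n/4$, then on some input with $n$ vertices it moves some vertex $\Omega(\log_cn)$ times in expectation.*

*Proof.* Let $c_0$ be a large enough absolute constant. For $c\le c_0$, apply Corollary 2.4 with $\epsilon=\min\{c-1,1\}$. For $c>c_0$, apply Theorem 3.1 with $k=\Theta(c)$.

The lower bound on the total number of moves is Theorem 2.8 when $c\le1+2^{-15}$. For larger $c$ we have $\varphi(c)=\Theta(1/c)$, and it is Theorem 3.2. The last claim is Theorem 3.3. ∎
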